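\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{step}{Step}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\Figr}{\mathcal{F}^{\mathrm{igr}}_e}
\newcommand{\Fint}{\mathcal{F}^{\mathrm{int}}_e}

\title{A short proof of Bertini's theorem in families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Benoist found sharp lower bounds for the codimension of the locus of
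hypersurfaces that cut a given projective variety in a reducible or
non-reduced scheme. We give a short proof, in every degree and every
characteristic. An explicit linear system spanned by monomials replaces the
degenerations of the variety and the Ramanujam--Samuel theorem used in the
original argument. Bertini's theorem in families follows.
\end{abstract}

Let $K$ be any field. A \emph{subvariety} of $\PP^N=\PP^N_K$ is a
geometrically integral closed subscheme, and $\cH_e$ is the projective space
of hypersurfaces of degree $e\geq1$ in $\PP^N$. Call a scheme of finite type
over a field \emph{igr} if, over the algebraic closure, it is irreducible and
generically reduced. Equivalently, it is geometrically irreducible and has a
smooth point.

For a subvariety $X\subset\PP^N$, let $\Figr(X)$ be the set of $H\in\cH_e$
such that $H$ contains $X$ or $X\cap H$ is not igr. Define $\Fint(X)$ in the
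same way, with ``geometrically integral'' in place of ``igr''. The four
theorems below are due to Benoist \cite{Benoist}; our purpose is to simplify
their proof. The first is qualitative and is proved in Section~1.

\begin{thm}\label{closed}
If $\dim X\geq2$, the sets $\Figr(X)$ and $\Fint(X)$ are closed and different
from $\cH_e$.
\end{thm}

To treat many varieties at once, one needs to know how small these sets are.
This is answered by the main theorem \cite[Th\'eor\`eme 1.4]{Benoist}, proved
in Section~2.

\begin{thm}\label{main}
For every subvariety $X\subset\PP^N$ of dimension $n\geq2$,
\[
\codim_{\cH_e}\Figr(X)\ \geq\ c(n,e):=
\begin{cases}
n-1&\text{if } e=1,\\[2pt]
\binom{e+n-1}{e}-n&\text{if } e\geq2.
\end{cases}
\]
Equality holds for a cone over a curve of degree $\geq2$ if $e=1$, and for a
linear space if $e\geq2$.
\end{thm}

For integrality, embedded points must also be taken into account. This is done
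in Section~3.

\begin{thm}\label{integral}
Let $X\subset\PP^N$ be a subvariety of dimension $n\geq2$, and put
$\gamma=\codim_{\cH_e}\Fint(X)$.
\begin{enumerate}[(i)]
\item If no point of $X$ of codimension $\geq2$ has depth $1$, then
$\gamma\geq c(n,e)$.
\item If no closed point of $X$ has depth $1$, then $\gamma\geq e+1$ for
$n\geq3$, and $\gamma\geq\max(e-1,1)$ for $n=2$.
\item If some closed point of $X$ has depth $1$, then $\gamma=1$.
\end{enumerate}
All these bounds are attained.
\end{thm}

A dimension count in Section~4 then gives the statement for families.

\begin{thm}\label{family}
Let $V$ be a $K$-scheme of finite type, and let $\fX\subset\PP^N\times V$ be a
closed subscheme, flat over $V$, whose fibres are subvarieties of dimension
$n\geq2$.
\begin{enumerate}[(i)]
\item If $\binom{e+n-1}{e}-n-1\geq\dim V$, the hypersurfaces of degree $e$
that cut every $\fX_v$ in an igr divisor form a set containing a nonempty open
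subset of $\cH_e$.
\item If $e\geq\dim V+2$ and no $\fX_v$ has a closed point of depth $1$, the
same holds with ``geometrically integral'' in place of ``igr''.
\end{enumerate}
These sets are open if $V$ is proper, and contain a $K$-point if $K$ is
infinite.
\end{thm}

The difficulty lies in Theorem~\ref{main}. Benoist projects $X$ birationally
onto a hypersurface, degenerates it to a cone over a plane curve and then,
following an idea of Zak, to a union of hyperplanes. He controls the limit by
means of a normalization, a connectedness theorem and the Ramanujam--Samuel
theorem. Poonen and Slavov \cite{PS} reproved and generalized the bound for
reducible hyperplane sections by counting points over finite fields, and Kmentt
and Shute \cite{KS} extended their method to linear sections of higher
codimension. Neither paper gives the bound for $e\geq2$.

In our proof $X$ does not move. We choose a finite projection
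$\pi:X\to\PP^n$ and consider the sections $\pi^{-1}(D)$. The reducible
hypersurfaces $D\subset\PP^n$ account for the number $\binom{e+n-1}{e}-n$. The
irreducible $D$ whose preimage is not igr are rarer, because they cannot
specialize to a hypersurface with equation in
\[
W=\bigoplus_{j=0}^{n-2}x_j\,K[x_{j+1},\dots,x_n]_{e-1},
\]
a space of dimension $\binom{e+n-1}{e}-1$. When $n=2$, for instance, such an
equation defines a union of lines containing $\{x_0=0\}$ exactly once, and the
preimage of that line is integral. The only irreducibility criterion we need
is that a smooth point lies on a single component.

That criterion is classical; it also underlies Koll\'ar's short proof of
Bertini's irreducibility theorem \cite[Lemmas 21 and 22]{Kollar}. From
\cite{Benoist} we borrow the restriction to cones, the base change to a smooth
curve, the count of reducible forms, the examples in \S\ref{optimality}, and
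the way Theorems~\ref{integral} and~\ref{family} are deduced from
Theorem~\ref{main}. All of these are proved below. The new ingredient is the
use of $W$ in Proposition~\ref{key}.

Besides basic facts on dimension, flatness and depth, we use three standard
results.
\begin{enumerate}[(A)]
\item Over an algebraically closed field, a general hyperplane section of a
subvariety of dimension $\geq2$ is integral \cite[I, 6.10]{Jouanolou}.
\item For a morphism of finite type between noetherian schemes, the locus of
geometrically irreducible fibres is constructible \cite[9.7.7]{EGA}.
\item If the morphism is also proper and flat, the locus of geometrically
integral fibres is open \cite[12.2.4\,(viii)]{EGA}.
\end{enumerate}
Statement (C) is not needed for Theorem~\ref{main}.

\section{Bertini's theorem}

For a $K$-scheme $T$ of finite type, the map $T_{\overline K}\to T$ is
surjective, closed and flat, with zero-dimensional fibres. It therefore
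preserves the dimension and depth of local rings, and our loci are compatible
with pull-back along it. So we may and do assume in Sections 1--3 that $K$ is
algebraically closed.

\subsection{Limits of fibres that are not igr}

The following lemma will be used twice.

\begin{lem}\label{curve}
Let $Z\to S$ be a flat morphism of $K$-schemes of finite type.
\begin{enumerate}[(i)]
\item The set of points of $S$ whose fibre is not igr is constructible.
\item Let $\Sigma$ be a constructible subset of this set and $s$ a closed
point of $\overline\Sigma$. There are a smooth connected curve $B$, a closed
point $b\in B$, and a morphism $B\to S$ sending $b$ to $s$ and the generic
point into $\Sigma$, with the following property: no smooth point of the fibre
$(Z_B)_b=Z_s$ lies on all the irreducible components of $Z_B$.
\end{enumerate}
\end{lem}

\begin{proof}
By flatness, the points whose fibre has a smooth point form the image of the
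smooth locus of $Z\to S$, which is open. Together with (B), this gives (i).

Since $\Sigma$ is constructible, there is a morphism $(B,b)\to(S,s)$ from a
smooth connected curve that sends the generic point into $\Sigma$ (take it
constant if $s\in\Sigma$). The generic fibre of $Z_B\to B$ is not igr. After
replacing $B$ by its normalization in a finite extension of $K(B)$, we may
assume that this fibre is reducible or nowhere smooth.

Suppose that a smooth point $\xi$ of $Z_s$ lies on all the components of
$Z_B$. By flatness, $Z_B\to B$ is smooth at $\xi$, so $\cO_{Z_B,\xi}$ is
regular, hence a domain. Thus $Z_B$ is irreducible. Its generic point lies in
the smooth locus of $Z_B\to B$, which is open and nonempty, and in the generic
fibre, by flatness. That fibre is therefore irreducible and has a smooth
point, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{closed}}

We prove closedness directly for a family $\fX\to V$ as in
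Theorem~\ref{family}. Let $\Figr(\fX)$ and $\Fint(\fX)$ be the subsets of
$V\times\cH_e$ whose fibres over $v$ are $\Figr(\fX_v)$ and $\Fint(\fX_v)$.

\begin{prop}\label{closedfamily}
The sets $\Figr(\fX)$ and $\Fint(\fX)$ are closed in $V\times\cH_e$.
\end{prop}

\begin{proof}
The pairs $(v,H)$ with $\fX_v\not\subset H$ form an open set $S$, by
semicontinuity of fibre dimension. Both sets contain the complement of $S$, so
it suffices to work over $S$. There the sections $\fX_v\cap H$ form a
projective family $Z\to S$ with fibres of pure dimension $n-1$. It is flat,
because it is cut out in a flat family by an equation that is a nonzerodivisor
on each fibre. For $\Fint(\fX)$ we conclude by (C).

If the constructible set $\Sigma=\Figr(\fX)\cap S$ is not closed in $S$,
choose a closed point $s\in S$ in $\overline\Sigma\setminus\Sigma$ and take
$(B,b)$ as in Lemma~\ref{curve}. Each component of $Z_B$ dominates $B$, is
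proper over $B$, and has generic fibre of dimension $n-1$. Its fibre over $b$
thus has dimension $\geq n-1$, and so contains the generic point of the igr
scheme $Z_s$. This point is smooth, which contradicts the lemma.
\end{proof}

Taking $V=\Spec K$ gives the closedness in Theorem~\ref{closed}. Applying (A)
to the $e$-th Veronese image of $X$ shows that $\Fint(X)$, and hence its
subset $\Figr(X)$, is not all of $\cH_e$. \qed

\section{Lower bound for the codimension of $\Figr(X)$}

Let $\cC$ be the projective space of forms of degree $e$ in $x_0,\dots,x_n$,
and let $\cR\subset\cC$ be the locus of products of two nonconstant forms. It
is empty if $e=1$. Codimensions are computed with $\dim\emptyset=-1$.

\subsection{Optimality of the bounds}\label{optimality}

\begin{lem}\label{reducible}
For $e\geq2$, the set $\cR$ is closed of codimension $\binom{e+n-1}{e}-n$ in
$\cC$.
\end{lem}

\begin{proof}
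For $1\leq a\leq e-1$, multiplying forms of degrees $a$ and $e-a$ defines a
morphism from a product of two projective spaces to $\cC$. Its fibres are
finite, by unique factorization, so its image is closed of dimension
$\binom{a+n}{n}+\binom{e-a+n}{n}-2$. This function of $a$ is convex and
symmetric under $a\mapsto e-a$, hence largest at $a=1$. The codimension of
$\cR$ is therefore
$\binom{e+n}{n}-\binom{e-1+n}{n}-n=\binom{e+n-1}{e}-n$.
\end{proof}

Let $X\simeq\PP^n$ be linear and $e\geq2$. Restriction of forms to $X$ is a
surjective linear map, and $\Figr(X)$ consists of the forms whose restriction
is zero or reducible. By the lemma, its codimension is $c(n,e)$.

Now let $e=1$, and let $X$ be a cone with vertex $L\simeq\PP^{n-2}$ over an
integral curve of degree $\geq2$. A hyperplane through $L$ either contains $X$
or cuts it in a scheme of degree $\geq2$ supported on a union of linear
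spaces; such a scheme is not igr. These hyperplanes form a linear space of
codimension $n-1$, so the bound cannot be improved.

\subsection{Reduction to hypersurfaces of $\PP^n$}

Let $X$ be as in Theorem~\ref{main}. Applying (A) $n-1$ times, choose linear
forms $x_0,\dots,x_{n-2}$ on $\PP^N$ such that the schemes
\[
Y_i=X\cap\{x_0=\dots=x_i=0\}\qquad(0\leq i\leq n-2)
\]
are integral of dimension $n-1-i$. Choose two more linear forms $x_{n-1},x_n$
with no common zero on the curve $Y_{n-2}$. Then
\[
\pi=(x_0:\dots:x_n):X\longrightarrow\PP^n
\]
is a finite surjective morphism. In particular the $x_j$ are linearly
independent, and $\cC$ is a linear subspace of $\cH_e$. A form $f\in\cC$
defines a hypersurface $D_f\subset\PP^n$ and a divisor
$Z_f=\pi^{-1}(D_f)=X\cap\{f=0\}$ on $X$. Consider the locally closed set
\[
\Sigma=\bigl(\Figr(X)\cap\cC\bigr)\setminus\cR .
\]
For $f\in\Sigma$, the hypersurface $D_f$ is geometrically integral but $Z_f$
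is not igr.

\begin{prop}\label{key}
We have $\codim_{\cC}\overline\Sigma\geq\binom{e+n-1}{e}-1$.
\end{prop}

This implies Theorem~\ref{main}. Indeed, $\Figr(X)$ is closed, so the
projective dimension theorem \cite[I, 7.2]{Hartshorne} gives
\[
\codim_{\cH_e}\Figr(X)\ \geq\ \codim_{\cC}\bigl(\Figr(X)\cap\cC\bigr)
\ \geq\ \min\bigl(\codim_{\cC}\cR,\ \codim_{\cC}\overline\Sigma\bigr).
\]
By Lemma~\ref{reducible} and Proposition~\ref{key}, the minimum is at least
$\binom{e+n-1}{e}-n$ if $e\geq2$, and at least $n-1$ if $e=1$.

\subsection{End of the proof}

\begin{proof}[Proof of Proposition~\ref{key}]
We exhibit a linear subspace of $\cC$ that misses $\overline\Sigma$.

\begin{step}[The linear system]
Let $W$ be the space of forms
\[
f=x_0g_0+\dots+x_{n-2}g_{n-2},\qquad g_j\in K[x_{j+1},\dots,x_n]_{e-1}.
\]
It has a basis of monomials $x_jm$, with $m$ a monomial in
$x_{j+1},\dots,x_n$. The rule $x_jm\mapsto x_{j+1}m$ is a bijection from this
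basis to the set of monomials of degree $e$ in $x_1,\dots,x_n$ other than
$x_n^e$. Hence $\dim W=\binom{e+n-1}{e}-1$. By the projective dimension
theorem, it suffices to show that no nonzero $f\in W$ lies in
$\overline\Sigma$. Fix such an $f$, and let $i$ be the largest index with
$g_i\neq0$.
\end{step}

\begin{step}[A smooth point that is alone in its fibre]
Let $\eta$ be the generic point of the linear space
$\Lambda=\{x_0=\dots=x_i=0\}$, which is contained in $D_f$. The scheme
$\pi^{-1}(\Lambda)=Y_i$ is integral, and finite and surjective over $\Lambda$.
So its generic point $\xi$ is the only point of $X$ above $\eta$.

The forms $x_n$ and $g_i$ are nonzero on $\Lambda$, so they do not vanish at
$\xi$. Work in the chart $x_n=1$. The ring $\cO_{X,\xi}$ has dimension $i+1$.
Since $Y_i$ is reduced and $g_i$ is a unit, its maximal ideal is
\[
(x_0,\dots,x_{i-1},x_i)=(x_0,\dots,x_{i-1},f).
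\]
Thus $f$ is part of a regular system of parameters. As $K$ is perfect, $Z_f$
is smooth at $\xi$.
\end{step}

\begin{step}[Every component passes through this point]
Suppose that $f\in\overline\Sigma$. Let $D\subset\PP^n\times\cC$ be the
universal hypersurface and $Z\subset X\times\cC$ its preimage. Both are flat
over $\cC$, as in the proof of Proposition~\ref{closedfamily}. Apply
Lemma~\ref{curve} to $Z\to\cC$, the set $\Sigma$ and the point $f$, to get a
curve $(B,b)\to(\cC,f)$.

The generic point of $B$ maps into $\Sigma$, so the flat family $D_B\to B$ has
irreducible generic fibre. Hence $D_B$ is irreducible, of dimension $n$. The
scheme $Z_B$ is a Cartier divisor in the variety $X\times B$, so all its
components have dimension $n$. Since $Z_B\to D_B$ is finite, each of them maps
onto $D_B$. Each therefore contains a point above $(\eta,b)$, which can only
be $(\xi,b)$. As $\xi$ is a smooth point of $Z_f$, this contradicts
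Lemma~\ref{curve}.
\end{step}

The proposition, and with it Theorem~\ref{main}, is proved.
\end{proof}

\section{Lower bound for the codimension of $\Fint(X)$}

Call a point of $X$ \emph{special} if it has depth $1$ and codimension
$\geq2$.

\begin{lem}\label{special}
If a hypersurface $H$ does not contain $X$, the embedded points of $X\cap H$
are the special points of $X$ lying on $H$. There are only finitely many
special points.
\end{lem}

\begin{proof}
An embedded point is one whose local ring has depth $0$ and positive
dimension. Dividing a local ring by a nonzerodivisor in its maximal ideal
lowers both numbers by one, which gives the first claim. Special points are
singular. Choose a hypersurface $H$, of any degree, containing the singular
locus of $X$ but not $X$. The special points are then the embedded points of
$X\cap H$, and these are finite in number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{integral}]
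Let $\cG_x\subset\cH_e$ be the linear space of hypersurfaces through a point
$x$. An igr scheme is integral exactly when it has no embedded point, so
\[
\Fint(X)=\Figr(X)\cup\bigcup_{x\text{ special}}\cG_x ,
\]
and the union is finite. If $x$ is closed, $\cG_x$ is a hyperplane. Otherwise
$\overline{\{x\}}$ contains $e+1$ distinct closed points. They impose
independent conditions on forms of degree $e$, as one sees from products of
linear forms. Then $\codim\cG_x\geq e+1$, with equality if $\overline{\{x\}}$
is a line.

Now (i) follows from Theorem~\ref{main}, and (iii) from Theorem~\ref{closed}.
For (ii), it remains to note that $c(2,e)=\max(e-1,1)$ and that
$c(n,e)\geq c(3,e)\geq e+1$ for $n\geq3$.

Linear spaces and cones over plane curves are Cohen--Macaulay, so they have no
special points. By \S\ref{optimality}, they attain the bounds in (i), and in
(ii) for $n=2$.

For (ii) with $n\geq3$, embed $\PP^{n-2}$ by all the quartic monomials in its
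coordinates $s_0,\dots,s_{n-2}$ except $s_0^2s_1^2$. This is an embedding,
because the monomials $s_i^3s_j$ all occur, and it is not linearly normal. Its
homogeneous coordinate ring $A$ therefore has depth $1$ at the irrelevant
ideal $\mathfrak m$, which has height $n-1\geq2$. The cone $X=\Proj A[u,v]$
has dimension $n$ and is smooth away from its vertex, a line $L$. This line is
covered by two charts $\Spec A[t]$, in which its ideal is $\mathfrak mA[t]$.
So $X$ has depth $1$ at the generic point of $L$ and depth $2$ at the closed
points of $L$. The generic point of $L$ is thus the only special point, and
$\gamma=e+1$.

Finally, the same construction with $\PP^{n-1}$ and a single extra variable
gives, for each $n\geq2$, a variety as in (iii).
\end{proof}

\section{Bertini's theorem in families}

The field $K$ is again arbitrary.

\begin{proof}[Proof of Theorem~\ref{family}]
We may assume $V\neq\emptyset$, which forces $e\geq2$ in both cases. Let
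$\mathcal F$ be $\Figr(\fX)$ in case (i) and $\Fint(\fX)$ in case (ii). It is
closed in $V\times\cH_e$ by Proposition~\ref{closedfamily}, and the set in the
statement is the complement of its image in $\cH_e$.

By Theorem~\ref{main} in case (i), and by Theorem~\ref{integral}\,(ii) in
case (ii), every fibre of $\mathcal F\to V$ has codimension at least
$\dim V+1$. Hence $\dim\mathcal F<\dim\cH_e$, and the image of $\mathcal F$ is
not dense. If $V$ is proper, this image is closed. If $K$ is infinite, every
nonempty open subset of the projective space $\cH_e$ has a $K$-point.
\end{proof}

\end{document}
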